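# Absence and occurrence of the Mpemba effect in tripartite quenches of free fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

A free-fermion chain of $\ell$ sites is prepared in a Gibbs state and joined to two semi-infinite chains at inverse temperature $\beta_b$. A recent hydrodynamic analysis of the XX and Ising chains concluded that this protocol shows neither the direct nor the inverse Mpemba effect. We treat the exact lattice dynamics, for any translation-invariant quadratic Hamiltonian with exponentially decaying couplings and no flat band. Suppose, as is generic, that one of the flattest stationary points of the dispersion has non-zero energy. We prove that two preparations on the same side of $\beta_b$ are then strictly ordered at every time, in Frobenius distance and in relative entropy, unless both lie within $C/\ell$ of $\beta_b$. We also prove the conjectured hydrodynamic formulas for the traces entering the Frobenius distance. Both restrictions in the ordering result are necessary. Inside the $1/\ell$ window, the XX chain shows an inverse Mpemba effect at every bath temperature, including a strong form in which the decay changes from $t^{-1}$ to $O(t^{-2})$. A chain whose flattest mode has zero energy shows the direct effect for every pair of temperatures above that of the baths, once $\ell$ is large.

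## 1 Introduction

Two copies of a system placed in the same bath need not reach equilibrium in the order suggested by their initial temperatures. When the hotter copy overtakes the colder one, one speaks of the Mpemba effect [1,2]. In Markovian dynamics the outcome is fixed by the amplitude of the slowest mode. This criterion also predicts an inverse effect on heating [3], and a strong effect when the amplitude vanishes [4]. Classical systems can show the effect even when they touch the bath only at the boundary [5], while certain monotone dynamics exclude it [6].

Quantum versions are now known in both open and closed systems [7]. In closed integrable chains they were found through symmetry restoration [8] and explained by quasiparticle transport [9], recently also for inhomogeneous states [10]. Panduranghan-Udhayashankar, Ares and Calabrese [11] proposed a closed setting much nearer to the original experiment, in which a finite thermal chain is attached to two semi-infinite thermal chains. Using generalised hydrodynamics (GHD) [12,13], they computed the normalised Frobenius distance [14] to the stationary state. They found no direct or inverse effect in the XX and Ising chains, and noted that the argument extends to the XY chain.

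That analysis does not decide the question for the exact dynamics. Its formula for the purity rests on the semiclassical argument of Ref. [15], and its formula for the overlap with the stationary state is a numerically tested conjecture. More importantly, the Mpemba effect concerns $t\to\infty$ at fixed $\ell$, whereas GHD describes $\ell\to\infty$ at fixed $t/\ell$. The terms that GHD discards can decide the final ordering.

Here we study the lattice dynamics without approximation. Our main result, Eq. (25), is an ordering theorem that is uniform in time. It covers any number of bands and arbitrary short-range hopping and pairing, under one spectral condition. It excludes even transient crossings, unless both inverse temperatures are within $C/\ell$ of that of the baths. The same method proves the GHD formulas of Ref. [11]; for translation-invariant states, limits of this kind are known from Szegő-type theorems [16].

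We then show that the theorem is sharp in two ways. The XX chain has an inverse Mpemba effect in a window of width of order $1/\ell$, so the conclusion of Ref. [11] fails there for the exact dynamics. If the spectral condition is dropped, the direct effect can occur at temperatures independent of $\ell$. Both effects originate in the correlations that are missing across the junctions at $t=0$. The closest mechanism we know of is that of Crotti *et al.* [17], where suddenly coupling one oscillator to a bath shifts the amplitude of its slowest exponential mode; see also Ref. [18].

Section 2 defines the quench. Section 3 proves the ordering theorem and the hydrodynamic formulas. Section 4 treats the XX chain and Sec. 5 the direct effect. We conclude in Sec. 6. Three appendices contain the single-particle estimates.

## 2 Tripartite quench setup

We divide the lattice into $L=\{j\le0\}$, $S=\{1,\dots,\ell\}$ and $R=\{j>\ell\}$. Each site carries finitely many fermionic orbitals, whose annihilation and creation operators form the Nambu vector $\Psi_j$. The Hamiltonian is

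$$H=\frac12\sum_{j,l}\Psi_j^\dagger h_{j-l}\Psi_l,\qquad \|h_n\|\le Ce^{-c|n|}.\tag{1}$$

Keeping only the terms inside each part gives $H_L,H_S,H_R$, with single-particle operator $h_0=h_L\oplus h_S\oplus h_R$. The initial state is

$$\rho(0)\propto e^{-\beta_bH_L}\otimes e^{-\beta H_S}\otimes e^{-\beta_bH_R},\tag{2}$$

and it evolves with $H$. We fix $0<\beta_b<\beta_{\max}<\infty$ arbitrarily and let $\beta\in[0,\beta_{\max}]$. Positive constants $c,C,\ell_0$ may change from line to line. They depend only on $h$, $\beta_b$ and $\beta_{\max}$, and never on $\ell$, $t$ or $\beta$. We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator norm.

Let $\rho$ be the reduced state of $S$ at time $t$, and $\rho_\infty$ the restriction to $S$ of the Gibbs state of $H$ at $\beta_b$. Our probes are

$$\mathcal D(t;\beta)=\sqrt{\frac{{\rm Tr}(\rho-\rho_\infty)^2}{{\rm Tr}\rho^2+{\rm Tr}\rho_\infty^2}},\qquad \mathcal S(t;\beta)={\rm Tr}\,\rho(\log\rho-\log\rho_\infty).\tag{3}$$

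We compare preparations with

$$\beta_1<\beta_2\le\beta_b\quad\text{(cooling)}\qquad\text{or}\qquad\beta_b\le\beta_2<\beta_1\quad\text{(heating)}.\tag{4}$$

As in Ref. [11], the Mpemba effect occurs if $\mathcal D(0;\beta_1)>\mathcal D(0;\beta_2)$ and the opposite inequality holds at all sufficiently large times. It is direct for cooling and inverse for heating.

By Rellich's theorem [19], the Hermitian analytic symbol of $h$ can be written as

$$\hat h(k)=\sum_nh_ne^{-ikn}=\sum_a\epsilon_a(k)\Pi_a(k),\tag{5}$$

with bands $\epsilon_a$ and mutually orthogonal rank-one projectors $\Pi_a$ analytic on $\mathbb R$. We assume throughout that no band is constant. The shift $k\to k+2\pi$ permutes the bands, so each band is periodic and has a maximum and a minimum.

A *slow mode* is a pair $(a,k)$, with $k$ in the Brillouin zone, such that $\epsilon_a'(k)=0$. Its *order* is that of the first non-vanishing derivative of $\epsilon_a$ there. Let $r\ge2$ be the largest order, and call the slow modes of order $r$ the *flattest*. Our spectral condition is

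$$\textit{at least one flattest mode has non-zero energy.}\tag{F}$$

It always holds in the generic case $r=2$, because the maximum and minimum of a band cannot both vanish. It also holds for every XY chain without flat bands, including the XX chain and the critical Ising chain. Indeed, $\epsilon^2$ is then a trigonometric polynomial of degree at most two, so a zero-energy slow mode has order two.

All the states involved are Gaussian and are determined by $\Gamma=2\langle\Psi\Psi^\dagger\rangle-1$ [20]. Set $g_\beta(x)=\tanh(\beta x/2)$, $g_b=g_{\beta_b}$ and $U=e^{-ith}$, and let $P$ project onto $S$. Then $\Gamma(0)=g_b(h_L)\oplus g_\beta(h_S)\oplus g_b(h_R)$, and the correlation matrices of $\rho$ and $\rho_\infty$ are

$$G=PU\Gamma(0)U^\dagger P,\qquad B=Pg_b(h)P.\tag{6}$$

Both have norm at most $\tanh(\beta_{\max}\|h\|/2)<1$. With $V=PUP$, their difference is

$$X=G-B=V(g_\beta-g_b)(h_S)V^\dagger+W_t,\qquad W_t=PU\,[g_b(h_0)-g_b(h)]\,U^\dagger P.\tag{7}$$

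The first term carries the temperature difference. The *junction term* $W_t$ is present even when $\beta=\beta_b$. Finally, two Gaussian states satisfy [14]

$${\rm Tr}\big(\rho[\Gamma]\rho[\Gamma']\big)=\det\Big(\frac{1+\Gamma\Gamma'}2\Big)^{1/2}.\tag{8}$$

## 3 General free-fermion chains

Since $X$ decays in time, a uniform result requires errors that are small compared with the surviving signal. We first identify the size of that signal. We then show that, on this scale, the relevant matrices commute.

### 3.1 Number of surviving modes

Define

$$\sigma=\ell\,t^{-1/r},\qquad N=\min\big(\ell,\ \sigma^{r/(r-1)},\ \sigma^2\big),\qquad\nu=\min(1,N),\tag{9}$$

with $N=\ell$ at $t=0$. Note that $N/\ell\le\nu$. The quantity $N$ estimates how many of the original modes of $S$ are still inside it. For $r=2$ it equals $\min(\ell,\ell^2/t)$.

In Appendices A and B we prove that, for all $\ell$ and $t$,

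$$\|V\|_2^2\le CN,\qquad\|V\|^2\le C\nu,\tag{10}$$

$$\|W_t\|_1+\|[h_S,V]\|_2^2+\|(B-g_b(h_S))V\|_2^2\le CN/\ell.\tag{11}$$

In particular $X\to0$ as $t\to\infty$, so $\rho_\infty$ is the stationary state. If (F) holds, we also have

$$\|Vh_S\|_4^4\ge cN\nu\qquad\text{for all }\ell\ge\ell_0,\ t\ge0.\tag{12}$$

### 3.2 Reduction to commuting variables

Take any sequence of parameters $(\ell,t,\beta)$ with $\ell\to\infty$, $\beta\to\bar\beta$ and $\nu\to\bar\nu$. No relation between $t$ and $\ell$ is assumed. For continuous $f$ put

$$A_f=\nu^{-1}Vf(h_S)V^\dagger,\qquad Z=\nu^{-1}VV^\dagger.$$

By Eq. (10), these are bounded sequences of matrices. Let $\mathfrak B$ be the unital C\*-algebra of bounded sequences, with the supremum norm, generated by $h_S$, $B$, $G$, the $A_f$ and the sequences that tend to zero in norm. We study it modulo an ideal, a standard device for finite sections of Toeplitz operators [21]. Here the ideal is adapted to the scale $N$.

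Call a bounded sequence $E$ *negligible* if $\|EV\|_2=o(\sqrt N)$. By Eq. (10), the negligible sequences form a closed left ideal $\mathfrak J$ in the algebra of all bounded sequences, and it contains those tending to zero. Equation (11) gives

$$\|[f(h_S),V]\|_2=o(\sqrt N)\tag{13}$$

for polynomials $f$. Uniform approximation and Eq. (10) extend this to continuous $f$. Using also $\|V\|^2\le C\nu$, we find that

$$W_t,\qquad B-g_b(h_S),\qquad A_f-f(h_S)Z,\qquad A_f-Zf(h_S)\tag{14}$$

are negligible. The last two, with $f(x)=x$, show that $[h_S,Z]$ is negligible.

The sequences $T$ with $\mathfrak JT\subset\mathfrak J$ form a closed algebra containing $\mathfrak J$. This algebra contains $h_S$ and $Z$, because

$$Eh_SV=(EV)h_S+E[h_S,V],\qquad EZV=(EV)\,V^\dagger V/\nu.$$

By Eqs. (7) and (14) it therefore contains $\mathfrak B$. Hence $\mathfrak J\cap\mathfrak B$ is a closed two-sided ideal of $\mathfrak B$.

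The quotient is generated by the classes of $h_S$ and $Z$, which are self-adjoint and commute. By Gelfand's theorem it is the algebra of continuous functions on their joint spectrum, a compact set of points $(x,z)$. Since $0\le VV^\dagger\le1$, these points obey $z\ge0$ and $\bar\nu z\le1$. Writing $[T]$ for the function associated with $T$, we have

$$[h_S]=x,\qquad[A_f]=zf(x),\qquad[B]=g_b(x),\qquad[G]=\gamma:=(1-\bar\nu z)g_b(x)+\bar\nu z\,g_{\bar\beta}(x).\tag{15}$$

As $\mathfrak B$ is separable, we can pass to a subsequence along which $N^{-1}{\rm Tr}(V^\dagger TV)$ converges for every $T\in\mathfrak B$. The limit is a positive functional, and it vanishes on negligible sequences by the Cauchy–Schwarz inequality. It is thus given by a finite positive measure $m$ on the joint spectrum. Together with Eq. (13), this yields

$$\frac1N{\rm Tr}\big[T\,Vf(h_S)V^\dagger\big]\longrightarrow\int[T]\,f(x)\,dm(x,z)\qquad\text{for all }T\in\mathfrak B.\tag{16}$$

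Take $f(x)=x^2$ and $T=A_f$. Under (F), Eq. (12) gives $\int zx^4\,dm\ge c$, and so

$$m\big(\{x\ne0,\ z>0\}\big)>0.\tag{17}$$

### 3.3 Conditions for the Mpemba effect

We now assume (F). It is convenient to use the following increasing function of $\mathcal D$:

$$\mathcal L=-2\log(1-\mathcal D^2)=M+2\log\cosh\frac\Delta2,\qquad M=\log\frac{{\rm Tr}\rho^2\,{\rm Tr}\rho_\infty^2}{({\rm Tr}\rho\rho_\infty)^2},\quad\Delta=\log\frac{{\rm Tr}\rho^2}{{\rm Tr}\rho_\infty^2}.\tag{18}$$

Let $\dot g=\partial_\beta g_\beta$ and $\psi=(g_\beta-g_b)/(\beta-\beta_b)$, with $\psi=\dot g$ at $\beta=\beta_b$. Both are jointly continuous in $(\beta,x)$ and have the sign of $x$. The matrix $Y=\partial_\beta G=V\dot g(h_S)V^\dagger$ satisfies $\|Y\|\le C\nu$.

From Eq. (8),

$$\partial_\beta\Delta={\rm Tr}[G(1+G^2)^{-1}Y],\qquad K:=2\partial_\beta\log{\rm Tr}\rho\rho_\infty={\rm Tr}[B(1+GB)^{-1}Y].$$

Since $\partial_\beta M=\partial_\beta\Delta-K$, we obtain

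$$\partial_\beta\mathcal L=\Big(1+\tanh\frac\Delta2\Big)\partial_\beta M+K\tanh\frac\Delta2.\tag{19}$$

We therefore need the signs of $\partial_\beta M$, $K$ and $\Delta$. The identity $G(1+GB)-(1+G^2)B=X$, and integration along $G_\tau=B+\tau X$, give respectively

$$\partial_\beta M={\rm Tr}\big[(1+G^2)^{-1}X(1+GB)^{-1}Y\big],\qquad\Delta=\int_0^1d\tau\,{\rm Tr}\big[G_\tau(1+G_\tau^2)^{-1}X\big].\tag{20}$$

The relative entropy of Gaussian states is $\mathcal S=\frac14\sum_\pm{\rm Tr}\,(1\pm G)[\log(1\pm G)-\log(1\pm B)]$. Using ${\rm artanh}\,x=\frac12\int_{-1}^1x(1-\tau x)^{-1}d\tau$, we find

$$\partial_\beta\mathcal S=\frac12{\rm Tr}\big[({\rm artanh}\,G-{\rm artanh}\,B)Y\big]=\frac14\int_{-1}^1d\tau\,{\rm Tr}\big[(1-\tau G)^{-1}X(1-\tau B)^{-1}Y\big].\tag{21}$$

We insert $X=(\beta-\beta_b)\nu A_\psi+W_t$, take real parts, and bound the junction term by Eq. (11). This gives

$$\begin{aligned}\partial_\beta M&=N\nu\big[(\beta-\beta_b)I_1+O(1/\ell)\big],&K&=NI_2,\\ \Delta&=N\big[(\beta-\beta_b)I_3+O(1/\ell)\big],&\partial_\beta\mathcal S&=N\nu\big[(\beta-\beta_b)I_4+O(1/\ell)\big],\end{aligned}\tag{22}$$

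uniformly in $t$ and $\beta$. Each $I_j$ is the real part of a normalised trace of the form (16), and $|I_j|\le C$. Along a subsequence as in Sec. 3.2, $\psi$ and $\dot g$ converge uniformly to their values at $\bar\beta$, and

$$\begin{aligned}I_1&\to\int\frac{z\,\psi\,\dot g\;dm}{(1+\gamma^2)(1+\gamma g_b)},&I_2&\to\int\frac{g_b\,\dot g\;dm}{1+\gamma g_b},\\ I_3&\to\int_0^1d\tau\int\frac{\gamma_\tau\,\psi\;dm}{1+\gamma_\tau^2},&I_4&\to\frac14\int_{-1}^1d\tau\int\frac{z\,\psi\,\dot g\;dm}{(1-\tau\gamma)(1-\tau g_b)}.\end{aligned}\tag{23}$$

Here $\gamma_\tau=(1-\tau)g_b+\tau\gamma$ has the sign of $x$ for $\tau<1$. All four integrands are non-negative, and they are positive where $x\neq0$ and $z>0$. By Eq. (17), all four limits are strictly positive.

It follows that $I_j\ge c$ for all $\ell\ge\ell_0$, all $t$ and all $\beta$. Otherwise there would be a sequence with $\ell\to\infty$ and $\limsup I_j\le0$, and a subsequence of it would contradict Eq. (23).

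Now fix one side of $\beta_b$ and write $\beta=\beta_b\pm\theta$ with $\theta\ge0$. For $\ell\ge\ell_0$ we have shown that

$$\partial_\theta M,\ \partial_\theta\mathcal S\ \ge\ cN\nu(\theta-\theta_0),\qquad\pm\Delta\ge cN(\theta-\theta_0),\qquad|\Delta|\le CN(\theta+\theta_0),\qquad K\ge cN,\tag{24}$$

where $\theta_0$ is a constant divided by $\ell$.

Take $\theta_2<\theta_1$ with $\theta_1>2\theta_0(1+C/c)$. Integrating the first bound shows that $M$ and $\mathcal S$ are strictly larger at $\theta_1$, since $\theta_1+\theta_2>2\theta_0$. For $\mathcal L$ there are two cases.

- If $\theta_2\ge\theta_0$, Eqs. (19) and (24) give $\partial_\theta\mathcal L>0$ on $(\theta_2,\theta_1)$.
- If $\theta_2<\theta_0$, then $|\Delta(\theta_2)|\le2CN\theta_0<|\Delta(\theta_1)|$, so both terms of $\mathcal L$ in Eq. (18) are larger at $\theta_1$.

We have thus proved our main result.

*If (F) holds, there is a constant $C_*=C_*(h,\beta_b,\beta_{\max})$ such that, for every $\ell$ and every pair (4) in $[0,\beta_{\max}]$ with $|\beta_1-\beta_b|>C_*/\ell$,*

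$$\mathcal D(t;\beta_1)>\mathcal D(t;\beta_2)\quad\text{and}\quad\mathcal S(t;\beta_1)>\mathcal S(t;\beta_2)\qquad\text{for all }t\ge0.\tag{25}$$

For $\ell<\ell_0$ the statement is made vacuous by taking $C_*\ge\ell_0\beta_{\max}$. In particular, at fixed temperatures and for all large $\ell$, the two relaxation curves never meet.

### 3.4 Frobenius distance in the hydrodynamic limit

Let $\ell\to\infty$ with $t/\ell\to\zeta\in[0,\infty)$ and $\beta$ fixed. Condition (F) is not needed here. Then $\bar\nu=1$, and $N/\ell$ has a positive limit. Appendix C shows that $m$ is supported on $z=1$, so that $\gamma=g_\beta$, and that

$$\frac1{2\ell}{\rm Tr}[Vf(h_S)V^\dagger]\to\langle f\rangle_\zeta:=\frac12\sum_a\int_{-\pi}^{\pi}\frac{dk}{2\pi}\max\big(1-\zeta|\epsilon_a'(k)|,0\big)f(\epsilon_a(k)).\tag{26}$$

These two facts determine $m$, independently of the subsequence. We apply Eq. (16) to $\Delta$ in Eq. (20), and to

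$$\log\frac{{\rm Tr}\rho\rho_\infty}{{\rm Tr}\rho_\infty^2}=\frac12\int_0^1d\tau\,{\rm Tr}[B(1+G_\tau B)^{-1}X].$$

The junction term contributes $O(1)$ and the $\tau$ integrals are elementary. The result is

$$\frac1\ell\log\frac{{\rm Tr}\rho^2}{{\rm Tr}\rho_\infty^2}\to\Big\langle\log\frac{1+g_\beta^2}{1+g_b^2}\Big\rangle_\zeta,\qquad\frac1\ell\log\frac{{\rm Tr}\rho\rho_\infty}{{\rm Tr}\rho_\infty^2}\to\Big\langle\log\frac{1+g_\beta g_b}{1+g_b^2}\Big\rangle_\zeta.\tag{27}$$

The weight in Eq. (26) is the fraction of $S$ still occupied by its original quasiparticles, and the factor $1/2$ removes the Nambu doubling. Thus Eq. (27) proves the GHD expressions of Ref. [11], for all the chains of Sec. 2.

For $\beta<\beta_b$ we have $\mathcal L=M-\Delta+O(1)$, and hence

$$\frac{\mathcal L}{\ell}\to2\Big\langle\log\frac{1+g_b^2}{1+g_\beta g_b}\Big\rangle_\zeta.\tag{28}$$

This limit is strictly decreasing in $\beta$.

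## 4 XX spin chain

We next show that the window left open by Eq. (25) does contain a Mpemba effect. In this section and the next, particle number is conserved and there is one orbital per site, with dispersion $\epsilon(k)$. We keep only the particle block of each matrix, without changing notation. The exponent $1/2$ in Eq. (8) is then dropped.

### 4.1 Frobenius distance at long times

Fix $\ell$ and let $\delta\Gamma=\Gamma(0)-g_b(h)$, so that $X=PU\delta\Gamma U^\dagger P$. The entries of $\delta\Gamma$ decay exponentially away from $S$ (Appendix B). By Appendix A, the entries $U_{jl}=u_{j-l}$ satisfy $t^{1/r}|u_n|\le C(1+|n|)$ and the expansion (A.3). Dominated convergence gives

$$X_{jl}=t^{-2/r}\Big[\sum_{s,s'}c_s\bar c_{s'}\,e^{-it(\epsilon_s-\epsilon_{s'})}e^{ik_sj-ik_{s'}l}E_{ss'}+o(1)\Big],\qquad E_{ss'}=\sum_{m,n}e^{-ik_sm}\,\delta\Gamma_{mn}\,e^{ik_{s'}n}.\tag{29}$$

Here $s,s'$ run over the flattest modes, with momenta $k_s$ and energies $\epsilon_s$, and $c_s\ne0$.

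By Wick's theorem, $\rho[G]$ is a polynomial in the entries of $G$. Its differential $d\rho$ at $B$ is injective, because $G$ is a linear function of $\rho$. At fixed $\ell$, therefore,

$$\mathcal D=\frac{\|d\rho(X)\|_2}{\sqrt{2\,{\rm Tr}\rho_\infty^2}}+O(\|X\|^2),\tag{30}$$

and the leading term is a norm of $X$ that does not depend on $\beta$.

For the XX chain, $\epsilon(k)=-\cos k$. Then $r=2$, $k_s\in\{0,\pi\}$ and $|c_s|^2=1/2\pi$. The stationary points are non-degenerate, so the remainder in $u_n$ is $O(t^{-3/2})$ times a fixed power of $1+|n|$ [22]. The error in Eq. (29) is thus $O(t^{-2})$.

The matrix $\delta\Gamma$ is real and symmetric. Since $g_\beta$ is odd and the lattice is bipartite, $\delta\Gamma_{mn}=0$ for even $m-n$. Hence $E_{0\pi}=E_{\pi0}=0$ and $E_{\pi\pi}=-E_{00}=:a_\ell(\beta)$, so that

$$X_{jl}=-a_\ell(\beta)\,\frac{1-(-1)^{j-l}}{2\pi t}+O(t^{-2}).$$

For every $\ell\ge2$, Eq. (30) now gives

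$$\mathcal D(t;\beta)=\kappa\,\frac{|a_\ell(\beta)|}{t}+O(t^{-2}),\tag{31}$$

where $\kappa>0$ depends only on $\ell$ and $\beta_b$.

We compute $a_\ell=-\sum_{m,n}\delta\Gamma_{mn}$ row by row. Write $g_\beta(\cos k)=\sum_p\hat g_pe^{ikp}$. The matrix $-g_\beta(h)$ has entries $\hat g_{m-n}$, and its counterpart on the half-line $m,n\ge1$ has entries $\hat g_{m-n}-\hat g_{m+n}$. The $m$-th row sum of the latter is smaller by $\sum_{p\ge m}\hat g_p+\sum_{p>m}\hat g_p$. Each bath therefore contributes $-e(\beta_b)$, where

$$e(\beta)=\sum_{p\ge1}(2p-1)\hat g_p=\frac1{2\pi}\int_0^\pi dk\,\cot^2\frac k2\,\big[g_\beta(1)-g_\beta(\cos k)\big].\tag{32}$$

The integral form follows from $\int_0^\pi\cot^2(k/2)\sin^2(pk/2)\,dk=\pi(p-\frac12)$.

Inside $S$, the eigenmodes are $\sqrt{2/(\ell+1)}\,\sin(k_qj)$ with $k_q=\pi q/(\ell+1)$. Their squared overlaps with $(1,\dots,1)$ equal $\frac2{\ell+1}\cot^2(k_q/2)$ for odd $q$, vanish for even $q$, and sum to $\ell$. Altogether,

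$$a_\ell(\beta)=\ell\Big(\tanh\frac\beta2-\tanh\frac{\beta_b}2\Big)-2e_\ell(\beta)-2e(\beta_b),\tag{33}$$

$$e_\ell(\beta)=\frac1{\ell+1}\sum_{\substack{1\le q\le\ell\\ q\ \rm odd}}\cot^2\frac{k_q}2\,\big[g_\beta(1)-g_\beta(\cos k_q)\big]\ \ge\ 0.$$

GHD retains only the extensive term in Eq. (33). The remaining terms make $a_\ell(\beta_b)$ strictly negative. Thus the amplitude of the tail does not vanish at the bath temperature.

### 4.2 Conditions for the Mpemba effect

The quantity $e_\ell$ is a Riemann sum for Eq. (32), and converges to it uniformly on $[0,\beta_{\max}]$. Uniformly for bounded $y$, we therefore have

$$a_\ell\Big(\beta_b+\frac y\ell\Big)\to\frac{y-y_*}{2\cosh^2(\beta_b/2)},\qquad y_*=8\cosh^2\frac{\beta_b}2\;e(\beta_b).\tag{34}$$

Since $g_b'(x)>g_b'(1)$ for $|x|<1$, we have $g_b(1)-g_b(\cos k)>g_b'(1)(1-\cos k)$ on $(0,\pi)$, and so $e(\beta_b)>g_b'(1)/2$. Alternatively, pairing $k$ with $\pi-k$ in Eq. (32) gives $e(\beta_b)\ge\pi^{-1}g_b(1)\int_0^{\pi/2}\tan^2(k/2)\,dk$. These bounds read

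$$y_*>2\beta_b,\qquad y_*\ge\Big(\frac8\pi-2\Big)\sinh\beta_b.\tag{35}$$

By Eqs. (31) and (34), of two fixed values of $y$ in $[0,y_*]$, the larger ends up closer to equilibrium when $\ell$ is large.

A crossing also requires the opposite order at $t=0$. This needs a proof, because $\mathcal D(0;\beta_b)\neq0$. Let

$$\lambda_\beta(x)=\log(1+g_\beta(x)^2),\qquad\bar\lambda_\beta=\frac2\pi\int_0^1\frac{\lambda_\beta(x)\,dx}{\sqrt{1-x^2}}.$$

The function $\log(1+x^2)$ is convex on $[-1,1]$. Jensen's inequality in an eigenbasis of $B=Pg_b(h)P$ then gives ${\rm Tr}\log(1+B^2)\le\ell\bar\lambda_{\beta_b}$. The trapezoidal rule for smooth periodic functions gives $\sum_{q=1}^\ell\lambda_\beta(\cos k_q)=(\ell+1)\bar\lambda_\beta-\lambda_\beta(1)+o(1)$. At $t=0$ and $\beta=\beta_b+y/\ell$, it follows that

$$\Delta\ge\Big[y\,\partial_\beta\bar\lambda_\beta-\lambda_\beta(1)+\bar\lambda_\beta\Big]_{\beta=\beta_b}+o(1),\tag{36}$$

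uniformly for bounded $y$. The bracket increases with $y$. At $y=\beta_b$, using $\beta\partial_\beta\lambda_\beta=x\lambda_\beta'$ and integrating by parts, it equals

$$\frac2\pi\int_0^1dx\,\lambda_{\beta_b}'(x)\Big[\frac x{\sqrt{1-x^2}}-\arcsin x\Big]>0.$$

Thus $\Delta\ge c$ for $\beta_b\le y\le y_*+1$ and large $\ell$. At $t=0$ we have $N=\ell$ and $\nu=1$, so Eqs. (22) and (24) give $|\partial_\beta M|\le C$ and $K\ge c\ell$ in this range. By Eq. (19), $\mathcal D(0;\beta)$ is strictly increasing there for large $\ell$. We arrive at the following conclusion.

*For every $\beta_b>0$, all $\beta_b\le y_2<y_1\le y_*$ and all sufficiently large $\ell$, the preparations $\beta_i=\beta_b+y_i/\ell$ of the XX chain show the inverse Mpemba effect.*

By Eq. (35), one such pair is $\beta_2=\beta_b(1+1/\ell)$, $\beta_1=\beta_b(1+2/\ell)$. The scale $1/\ell$ in Eq. (25) is therefore optimal, and $C_*$ must grow at least exponentially with $\beta_b$.

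Moreover, by Eq. (34) and continuity, $a_\ell$ has a zero at $\beta^*=\beta_b+(y_*+o(1))/\ell$, which may be used as $\beta_1$. This preparation starts farther from equilibrium than $\beta_2$, but relaxes as $O(t^{-2})$ instead of $t^{-1}$. It is an algebraic counterpart of the strong Mpemba effect [4].

For odd $\ell\ge3$, no large-$\ell$ limit is needed to read off the final ordering. Pairing $q$ with $\ell+1-q$ expresses the $\beta$-dependent part of $a_\ell$ as a positive combination of the $g_\beta(\cos k_q)$ with $\cos k_q>0$. So $a_\ell$ is strictly increasing, and since $a_\ell(\beta_b)<0$, the direct effect never occurs. If in addition $\ell\le(\frac2\pi-\frac12)(e^{\beta_b}-1)$, the second bound in Eq. (35) gives $a_\ell<0$ for all $\beta$. The colder of any two preparations is then eventually the closer one.

## 5 Chains with a zero-energy flattest mode

We finally show that (F) cannot be dropped. Consider a dispersion $\epsilon(k)\ge0$ with a single flattest mode $k_0$, at which $\epsilon(k_0)=0$. An example is

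$$H=\sum_j\Big[\frac32c_j^\dagger c_j-(c_j^\dagger c_{j+1}+{\rm h.c.})+\frac14(c_j^\dagger c_{j+2}+{\rm h.c.})\Big],\qquad\epsilon(k)=(1-\cos k)^2,\tag{37}$$

for which $k_0=0$ and $r=4$.

Equation (29) now has a single term. Let $w_j=e^{ik_0j}$, and denote its restrictions to the three parts by $w_L,w_S,w_R$. Since $g_b(h)w=g_b(0)w=0$, Eqs. (29) and (30) give

$$\mathcal D(t;\beta)=\big(\kappa\,|a(\beta)|+o(1)\big)\,t^{-2/r},\qquad a(\beta)=\langle w_S|g_\beta(h_S)|w_S\rangle+b_L+b_R.\tag{38}$$

Here $\kappa>0$ is independent of $\beta$, $b_R=\sum_{j\in R}\bar w_j\,(g_b(h_R)w_R)_j$, and $b_L$ is defined in the same way. The matrix $h_S$ is positive definite, because $\epsilon>0$ almost everywhere. Hence the first term of $a(\beta)$ is non-negative and strictly increasing in $\beta$.

The bath terms are also non-negative. Since $w_R$ is not normalisable, set $w^\eta_j=e^{-\eta j}w_j$. For small $\eta>0$ and $j\in R$,

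$$(h_Rw^\eta_R)_j=\epsilon(k_0+i\eta)\,w_j^\eta-\sum_{n\le\ell}h_{j-n}w_n^\eta.$$

The first term has $\ell^1(R)$ norm $O(\eta^{r-1})$, and the second converges in $\ell^1(R)$ as $\eta\to0$. So $h_Rw_R^\eta\to h_Rw_R$ in $\ell^1$.

The function $g_b(x)/x$ is analytic near the real axis. Applied to $h_R$, it gives a matrix with exponentially decaying entries (Appendix B), which is bounded on $\ell^1$. Therefore $b_R=\lim_{\eta\to0}\langle w_R^\eta|g_b(h_R)|w_R^\eta\rangle\ge0$, because $h_R\ge0$. The same argument applies to $b_L$.

Thus $|a(\beta)|$ is strictly increasing. For every $\ell$, the hotter of any two preparations is eventually the closer to equilibrium. On the other hand, Eq. (28) at $\zeta=0$ shows that on cooling it is initially the farther one, if $\ell$ is large. This proves the following.

*For these chains, and in particular for Eq. (37), every fixed pair $0\le\beta_1<\beta_2<\beta_b$ shows the direct Mpemba effect for all sufficiently large $\ell$.*

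Physically, a zero-energy mode is half filled at every temperature, so the bulk of $S$ does not feed the slowest tail. The open ends push this mode to positive energy and deplete it, and they do so less when $S$ is hot. By Eq. (28), the ordering is still the normal one at every fixed $t/\ell$. The reversal is therefore invisible to GHD.

## 6 Conclusions

We have analysed the Mpemba effect in the tripartite quench directly on the lattice. For every short-range free-fermion chain satisfying (F), the relaxation curves are ordered at all times outside a window of width $C_*/\ell$ around $\beta_b$. This extends the late-time hydrodynamic conclusion of Ref. [11] to finite systems, all times, a second probe and a much wider class of models. The hydrodynamic formulas follow from the same argument.

The junctions, which GHD neglects, set the limits of this result. They produce an inverse effect in the XX chain, in a window of exactly the allowed order. They produce a direct effect for every pair of temperatures above that of the baths in chains such as Eq. (37), which violate (F).

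Several questions remain open. Our constant $C_*$ comes from a compactness argument and is not explicit. We have not determined what happens inside the window for the Ising chain, where Eq. (29) has to be extended to include pairing. Zero temperature, power-law couplings and interactions are outside the present proofs.

## Appendix A: Estimates on the propagator

We choose a Brillouin zone whose endpoints are not slow momenta. The entries $U_{jl}=u_{j-l}$ are

$$u_n=\sum_a\int\frac{dk}{2\pi}\,e^{ikn-it\epsilon_a(k)}\,\Pi_a(k).$$

We use van der Corput's first-derivative test [23]. If $\phi'$ is monotone and $|\phi'|\ge\Lambda$ on an interval, then $|\int e^{i\phi}F|\le C\Lambda^{-1}(\sup|F|+\int|F'|)$.

Let $\Omega_a=\{k:t|\epsilon_a'(k)|\le2\Lambda\}$. The zeros of $\epsilon_a'$ have multiplicity at most $r-1$. The complement of $\Omega_a$ splits into a bounded number of intervals on which $\epsilon_a'$ is monotone. Hence, for $|n|\le\Lambda$,

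$$u_n=\sum_a\int_{\Omega_a}\frac{dk}{2\pi}e^{ikn-it\epsilon_a}\Pi_a+O(1/\Lambda),\qquad|\Omega_a|\le C(\Lambda/t)^{1/(r-1)}.\tag{A.1}$$

The same holds for $hU$, with an extra factor $\epsilon_a$.

### A.1 Upper bounds

Taking $\Lambda=t^{1/r}$ gives $\|u_n\|\le Ct^{-1/r}$ for $|n|\le t^{1/r}$. Since $\|u_n\|\le1$, we also have $t^{1/r}\|u_n\|\le C(1+|n|)$ for all $n$. We claim that

$$\sum_{|n|\le\ell}\|u_n\|_2^2\le CN/\ell.\tag{A.2}$$

The sum is always at most $C$, by Parseval's identity. For $\sigma\le1$, the pointwise bound gives $C\sigma^2/\ell$. For $\sigma\ge1$, take $\Lambda=\ell$ and apply Parseval's identity to the integrals over $\Omega_a$. This gives $C[(\ell/t)^{1/(r-1)}+1/\ell]\le C\sigma^{r/(r-1)}/\ell$. Since $r/(r-1)\le2$, these bounds prove Eq. (A.2).

### A.2 Long-time expansion

For $p=0,1$, as $t\to\infty$ with $|n|t^{-1/r}\to0$,

$$(h^pU)_n=t^{-1/r}\Big[\sum_sc_s\,\epsilon_s^p\,e^{ik_sn-it\epsilon_s}\,\Pi_s+o(1)\Big],\qquad c_s=\int_{-\infty}^\infty\frac{dy}{2\pi}\,e^{-i\alpha_sy^r}.\tag{A.3}$$

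The sum runs over the flattest modes, and $\alpha_s\neq0$ is the $r$-th Taylor coefficient of the band at $k_s$. The modulus of $c_s$ is $\Gamma(1+1/r)|\alpha_s|^{-1/r}/\pi$, multiplied by $\cos(\pi/2r)$ if $r$ is odd. In particular $c_s\neq0$.

To prove Eq. (A.3), take $\Lambda=At^{1/r}$ in Eq. (A.1). For large $t$, the sets $\Omega_a$ consist of intervals around the slow modes. Those around modes of order below $r$ have length $o(t^{-1/r})$. On the others put $k=k_s+t^{-1/r}y$. After extracting the phase $e^{ik_sn-it\epsilon_s}$, the integrand converges uniformly to $\epsilon_s^pe^{-i\alpha_sy^r}\Pi_s$, and the interval converges to $\{r|\alpha_s||y|^{r-1}\le2A\}$. The remainder is $O(t^{-1/r}/A)$, so letting $A\to\infty$ completes the proof.

### A.3 Lower bound

Assume (F). Let $\epsilon(k)$ be a band with a flattest mode $k_*$ of energy $\epsilon_*\ne0$, and let $\xi(k)$ be its smooth unit eigenvector. We show that

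$$\|PhUP\|_4^4\ge cN\nu\qquad\text{for }\ell\ge\ell_0.\tag{A.4}$$

We use a small constant $\eta$ and a large constant $A$, fixed below.

*Case $N\ge A/\eta$.* Choose a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$, and let $j_0=\lfloor\ell/2\rfloor$. Define wave packets by their Fourier transforms,

$$\hat f_p(k)=\sqrt{2\pi\ell/A}\ \chi\big(\ell(k-k_*)/A-p\big)\,e^{-ikj_0}\,\xi(k),\qquad p=0,\dots,\lfloor\eta N/A\rfloor-1.$$

They are orthonormal, with disjoint supports inside $[k_*,k_*+\eta N/\ell]$. On this interval $|\epsilon|\ge|\epsilon_*|/2$ for small $\eta$. Also $t|\epsilon'|\le C\eta\ell$ there, because $(N/\ell)^{r-1}\le\ell/t$.

Multiplication by $j-j_0$ acts as a derivative on $e^{ikj_0}\hat f_p$. Therefore

$$\|(j-j_0)f_p\|+\|(j-j_0)hUf_p\|\le C(\ell/A+1+\eta\ell),$$

with $C$ independent of $A$ and $\eta$. Outside $S$ we have $|j-j_0|\ge\ell/4$. So $\|(1-P)f_p\|$ and $\|(1-P)hUf_p\|$ are at most $C(1/A+1/\ell+\eta)$.

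We can thus fix $A$, $\eta$ and $\ell_0$ so that $\|PhUPf_p\|\ge|\epsilon_*|/4$. By Jensen's inequality, $\|PhUP\|_4^4\ge\sum_p\|PhUPf_p\|^4\ge cN$.

*Case $N<A/\eta$.* For $\ell\ge A/\eta$, Eq. (9) forces $\sigma\le C$, so $t$ is large when $\ell$ is. Let $f_j=n_0^{-1/2}e^{ik_*j}\xi(k_*)$ on the first $n_0=\lfloor\eta'\ell\rfloor$ sites of $S$, and zero elsewhere. Only entries with $|n|t^{-1/r}\le C\eta'$ enter $\langle f|hU|f\rangle$. The error term in Eq. (A.3) is then as small as we wish, for small $\eta'$ and large $\ell$.

The chosen mode contributes a term of modulus $n_0t^{-1/r}|c_*\epsilon_*|$. Modes at other momenta are suppressed by a factor $O(n_0^{-2})$. Other bands at $k_*$ do not contribute, because their projectors annihilate $\xi(k_*)$. Hence $\|PhUP\|\ge c\sigma\ge c\sqrt N$, and Eq. (A.4) follows from $N\ge\nu$.

## Appendix B: Estimates on the junction terms

Equation (A.2) gives $\|V\|_2^2\le\ell\sum_{|n|\le\ell}\|u_n\|_2^2\le CN$. Together with $\|V\|\le\min(1,\|V\|_2)$, this proves Eq. (10).

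Let $d_j=\min(|j|,|j-\ell|)$. Call an operator $E$ *localised* if $\|E_{jl}\|\le Ce^{-c(d_j+d_l)}$, uniformly in $\ell$. Such an operator has bounded trace norm. The difference $h_0-h$ is localised, since $d_j+d_l\le|j-l|$ whenever $j$ and $l$ lie in different parts.

We use the Combes–Thomas bound [24]. If a self-adjoint operator has exponentially decaying entries, then so does its resolvent at a fixed distance from the spectrum, with constants depending only on that distance and on the original decay. By Cauchy's formula, $f(h)$ and $f(h_0)$ then have exponentially decaying entries, uniformly in $\ell$, for $f$ analytic near $[-\|h\|,\|h\|]$. The resolvent identity shows that $f(h_0)-f(h)$ is localised. In particular, $W=g_b(h_0)-g_b(h)$ is localised.

Let $P_j$ project onto site $j$. Replacing $\ell$ by $\ell+d_j$ increases $N/\ell$ by at most a factor $1+d_j$. So Eq. (A.2) gives

$$\|PUP_j\|_2^2+\|P_jUP\|_2^2\le C(1+d_j)N/\ell.$$

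Summing over the entries of a localised $E$, we obtain

$$\|PUEU^\dagger P\|_1+\|PUE\|_2^2+\|EUP\|_2^2\le CN/\ell.\tag{B.1}$$

Since $h_0$ commutes with $P$, and $h$ with $U$,

$$W_t=PUWU^\dagger P,\qquad[h_S,V]=P[h_0-h,U]P,\qquad B-g_b(h_S)=-PWP.$$

Equation (B.1) therefore proves Eq. (11).

Finally, $Vh_S-PhUP=PU(h_0-h)P$. The fourth power of its Schatten 4-norm is at most $C(N/\ell)^2\le CN\nu/\ell$. Equation (12) now follows from Eq. (A.4).

## Appendix C: The measure in the hydrodynamic limit

Let $t/\ell\to\zeta$ and $\hat u(k)=e^{-it\hat h(k)}$. By Eq. (5), for fixed $p$ and uniformly in $k$,

$$\hat u(k+p/\ell)\,\hat u(k)^\dagger\to\sum_ae^{-i\zeta p\,\epsilon_a'(k)}\,\Pi_a(k).\tag{C.1}$$

For a polynomial $f$, we may replace $f(h_0)$ by $f(h)$ in ${\rm Tr}[Vf(h_S)V^\dagger]={\rm Tr}[PUf(h_0)PU^\dagger]$, at a cost $O(1)$. In momentum space this gives

$$\frac1\ell{\rm Tr}[Vf(h_S)V^\dagger]=\int\frac{dk}{2\pi}\int_{-\pi\ell}^{\pi\ell}\frac{dp}{2\pi}\,\frac{\sin^2(p/2)}{\ell^2\sin^2(p/2\ell)}\,{\rm tr}\big[f(\hat h(k))\,\hat u(k)\,\hat u(k+p/\ell)^\dagger\big]+O(1/\ell).$$

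The kernel is bounded by $\pi^2\sin^2(p/2)/p^2$. Dominated convergence, Eq. (C.1) and the identity

$$\int_{-\infty}^\infty\frac{dp}{2\pi}\,\frac{\sin^2(p/2)}{(p/2)^2}\,e^{ipv}=\max(1-|v|,0)$$

then give Eq. (26). It extends to continuous $f$ by uniform approximation.

It remains to show that $m$ is supported on $z=1$. For large $\ell$ we have $\nu=1$ and $Z=PP_tP$, where $P_t=UPU^\dagger$. Since $0\le z\le1$, by Eq. (16) it suffices to prove

$${\rm Tr}(Z-Z^2)=\|P[P,P_t]\|_2^2=o(\ell).\tag{C.2}$$

Let $T_p$ be multiplication by $e^{ipj/\ell}$, which shifts momenta by $p/\ell$. Then $UT_pU^\dagger$ equals $T_p$ times the Fourier multiplier on the left of Eq. (C.1). That multiplier converges uniformly to a continuous periodic function. Hence $\|[T_q,UT_pU^\dagger]\|\to0$ for all $p$ and $q$.

For $\chi\in C_c^\infty(\mathbb R)$, let $\chi_\ell$ be multiplication by $\chi(j/\ell)$. Fourier inversion and dominated convergence give $\|[\chi_\ell,U\chi_\ell U^\dagger]\|\to0$. Given $\eta>0$, choose $0\le\chi\le1$ with $\|P-\chi_\ell\|_2\le\eta\sqrt\ell$ for large $\ell$. Then $\|P[P,P_t]\|_2\le(4\eta+o(1))\sqrt\ell$. Since $\eta$ is arbitrary, Eq. (C.2) follows.

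## References

1. E. B. Mpemba and D. G. Osborne, Phys. Educ. **4**, 172 (1969).
2. G. Teza, J. Bechhoefer, A. Lasanta, O. Raz and M. Vucelja, *Speedups in nonequilibrium thermal relaxation: Mpemba and related effects*, arXiv:2502.01758.
3. Z. Lu and O. Raz, Proc. Natl. Acad. Sci. USA **114**, 5083 (2017).
4. I. Klich, O. Raz, O. Hirschberg and M. Vucelja, Phys. Rev. X **9**, 021060 (2019).
5. G. Teza, R. Yaacoby and O. Raz, *Relaxation shortcuts through boundary coupling*, arXiv:2112.10187.
6. N. Ohga, H. Hayakawa and S. Ito, *Microscopic theory of Mpemba effects and a no-Mpemba theorem for monotone many-body systems*, arXiv:2410.06623.
7. F. Ares, P. Calabrese and S. Murciano, Nat. Rev. Phys. **7**, 451 (2025).
8. F. Ares, S. Murciano and P. Calabrese, Nat. Commun. **14**, 2036 (2023).
9. C. Rylands, K. Klobas, F. Ares, P. Calabrese, S. Murciano and B. Bertini, Phys. Rev. Lett. **133**, 010401 (2024).
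10. M. Olivier, F. Ares and P. Calabrese, *Entanglement asymmetry and the quantum Mpemba effect in inhomogeneous quenches*, arXiv:2611.32934.
11. P. Panduranghan-Udhayashankar, F. Ares and P. Calabrese, *A closed system setting for quantum thermalisation in free fermions*, arXiv:2606.06362.
12. O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016).
13. B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).
14. M. Fagotti and F. H. L. Essler, Phys. Rev. B **87**, 245107 (2013).
15. B. Bertini, M. Fagotti, L. Piroli and P. Calabrese, *Entanglement evolution and generalised hydrodynamics: noninteracting systems*, arXiv:1805.01884.
16. M. Mosonyi, F. Hiai, T. Ogawa and M. Fannes, *Asymptotic distinguishability measures for shift-invariant quasi-free states of fermionic lattice systems*, arXiv:0802.0567.
17. M. Crotti, F. Cavaliere, D. Ferraro, G. Benenti and M. Sassetti, *Initial-slip dynamics enables the quantum Mpemba effect*, arXiv:2609.16781.
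18. S. Longhi, *Quantum Mpemba effect from initial system-reservoir entanglement*, arXiv:2504.21758.
19. T. Kato, *Perturbation Theory for Linear Operators* (Springer), Ch. II, §6.
20. I. Peschel, J. Phys. A **36**, L205 (2003).
21. R. Hagen, S. Roch and B. Silbermann, *C\*-Algebras and Numerical Analysis* (Marcel Dekker, 2001).
22. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), Theorem 7.7.5.
23. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Ch. VIII, §1.
24. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973). For lattice operators see M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015), Ch. 10.
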